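\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\pg}{\mathfrak{p}}
\nc{\sug}{\mathfrak{su}} \nc{\sog}{\mathfrak{so}} \nc{\spg}{\mathfrak{sp}}
\nc{\mca}{\mathcal{M}} \nc{\sca}{\mathcal{S}} \nc{\rca}{\mathcal{R}}
\nc{\RR}{\mathbb{R}} \nc{\SU}{\mathrm{SU}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\unm}{\tfrac12} \nc{\unc}{\tfrac14}
\nc{\ad}{\operatorname{ad}} \nc{\tr}{\operatorname{tr}}
\nc{\Rc}{\operatorname{Rc}} \nc{\Ric}{\operatorname{Ric}}
\nc{\Sc}{\operatorname{Sc}} \nc{\Sec}{\operatorname{Sec}}
\nc{\Ker}{\operatorname{Ker}} \nc{\sym}{\operatorname{sym}}
\nc{\vol}{\operatorname{vol}} \nc{\kil}{\operatorname{B}}
\nc{\gB}{g_{\kil}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
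\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Prescribing Ricci curvature without symmetry]{Prescribing Ricci curvature on homogeneous spaces without symmetry assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\Rc(g)=cT$ on a compact homogeneous space $M=G/K$, with neither $g$ nor $T$ assumed invariant. For $G$ semisimple, we prove that a holonomy irreducible standard metric, Einstein or not, is determined up to scaling by its Ricci tensor among all Riemannian metrics on $M$. For every $T$ near that Ricci tensor, the equation has exactly one solution up to scaling with $c\geq 1-\epsilon$, again among all metrics. We also show that the generic local invertibility theorem of Lauret and Will holds, for compact $G$, for the full partial differential equation.
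\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $M$ be a closed connected manifold of dimension $n\geq2$ and let $T$ be a symmetric $2$-tensor on $M$. In the form proposed by Hamilton and DeTurck, the prescribed Ricci curvature problem asks for all Riemannian metrics $g$ and constants $c>0$ such that
\begin{equation}\label{PRP}
\Rc(g)=cT
\end{equation}
(see \cite[Chapter 5]{Bss} and \cite{BttPlm}). The basic existence and uniqueness results are the following.

\begin{theorem}\label{classical}\cite{Dtr,DtrKso,Hml}.
Let $g_0$ be a holonomy irreducible Einstein metric on $M$ with positive scalar curvature and nonnegative sectional curvature. Any metric with the same Ricci tensor as $g_0$ is a constant multiple of $g_0$. If $T$ is close to $\Rc(g_0)$, then \eqref{PRP} has exactly one solution $(g,c)$ close to $(g_0,1)$ with $\vol(g)=\vol(g_0)$.
\end{theorem}

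The local part has been extended to other Einstein metrics and to metrics with parallel Ricci tensor (see \cite{Dln,Dly}); see \cite{Stp} for variants of the uniqueness part. A parallel Ricci tensor is a strong requirement, and most homogeneous metrics do not meet it.

On a homogeneous space $M=G/K$, the problem has mainly been studied with both $g$ and $T$ assumed to be $G$-invariant, so that \eqref{PRP} becomes an algebraic system (see \cite{Plm,BttPlm}). Lauret and Will \cite{LW} obtained in that setting an analogue of the local part of Theorem \ref{classical}. They proved it at every holonomy irreducible naturally reductive metric of nonzero scalar curvature. For compact $G$, they deduced that it holds on an open and dense subset of the space $\mca^G$ of invariant metrics, provided that $\kg$ is {\it $\ggo$-indecomposable}. This means that there are no nonzero ideals such that $\ggo=\ggo_1\oplus\ggo_2$ and $\kg=(\kg\cap\ggo_1)\oplus(\kg\cap\ggo_2)$, and it is automatic if $G$ is simple.

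Those results give no information on tensors $T$ that are not invariant, nor on solutions that are not invariant. Our purpose is to remove both restrictions. Let $\sca^2(M)$ and $\mca$ be the spaces of all smooth symmetric $2$-tensors and all smooth metrics on $M$. We fix $k\geq3$ and $0<\alpha<1$, and give both spaces the $C^{k,\alpha}$ topology.

\begin{definition}\label{RLI}
A metric $g_0$ is {\it Ricci locally invertible in $\mca$} if there are neighborhoods $U$ of $(g_0,1)$ in $\{g\in\mca:\vol(g)=\vol(g_0)\}\times\RR_+$ and $V$ of $\Rc(g_0)$ in $\sca^2(M)$ such that, for each $T\in V$, equation \eqref{PRP} has exactly one solution $(g(T),c(T))$ in $U$, and this solution depends smoothly on $T$.
\end{definition}

For $G$ compact and semisimple, let $\gB$ denote the {\it standard metric} on $M=G/K$, the one induced by minus the Killing form of $\ggo$. It is seldom Einstein (see \cite{WngZll1}). Our first result is that it nevertheless has the uniqueness property in Theorem \ref{classical}.

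\begin{theorem}\label{A} (See Corollary \ref{std-uniq}).
Let $M=G/K$ with $G$ compact and semisimple. If $g$ is any Riemannian metric on $M$ such that $\Rc(g)=c\Rc(\gB)$ with $c\geq1$, then $c=1$ and $g$ has the same Levi-Civita connection as $\gB$. If $\kg$ is $\ggo$-indecomposable, then $g$ is a constant multiple of $\gB$.
\end{theorem}

The main theorem adds existence for all nearby tensors. Its uniqueness assertion does not require $g$ to be close to $\gB$, or to satisfy any a priori bound.

\begin{theorem}\label{B} (See Theorems \ref{compact} and \ref{global}).
Let $M=G/K$ with $G$ compact and semisimple and $\kg$ $\ggo$-indecomposable.
\begin{enumerate}[{\rm (i)}]
\item There exist $\epsilon>0$ and a neighborhood $V$ of $\Rc(\gB)$ in $\sca^2(M)$ such that, for each $T\in V$, there is exactly one pair $(g,c)\in\mca\times[1-\epsilon,\infty)$ with
$$
\Rc(g)=cT, \qquad \vol(g)=\vol(\gB).
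$$
This pair depends smoothly on $T$.
\item If $g_j$ are arbitrary metrics on $M$ such that $\Rc(g_j)\to\Rc(\gB)$, then $g_j\to\gB$ after rescaling.
\end{enumerate}
\end{theorem}

Thus, near $\Rc(\gB)$, the set of the Ricci tensors of {\it all} metrics on $M$ is a smooth hypersurface, and each of its points comes from a single metric up to scaling. As far as we know, part (ii) and the exclusion of the constants slightly below $1$ are new even for the round sphere.

For other invariant metrics, we obtain the following version of the genericity theorem in \cite{LW}.

\begin{theorem}\label{C} (See Theorem \ref{generic}).
Let $M=G/K$ with $G$ compact and $\kg$ $\ggo$-indecomposable. Then every metric in an open and dense subset of $\mca^G$ is Ricci locally invertible in $\mca$.
\end{theorem}

The starting point is the observation, used in \cite{DtrKso,Hml}, that the identity map $(M,g)\to(M,\Rc(g))$ is harmonic when $\Rc(g)>0$. If $\Rc(g)=\Rc(g_0)$ and $g_0$ is Einstein, then the target is a multiple of $g_0$ and the Bochner formula gives uniqueness. In general, we take $g_0$ itself as the target. The map is then no longer harmonic, but its tension field is an algebraic expression $b(q)$, linear in $q=g^{-1}g_0$. It has to be compared with the curvature term $\rca(q)$ of the Bochner formula (see Section \ref{dom-sec} for both definitions). The next inequality is the main tool of the paper.

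\begin{theorem}\label{D} (See Theorem \ref{std-dom}).
Every standard metric satisfies $|b(A)|^2\leq\rca(A)$ for all symmetric operators $A$. If $\kg$ is $\ggo$-indecomposable, then equality holds only for $A\in\RR I$.
\end{theorem}

Its proof uses Meyberg's computation of the curvature spectra of simple Lie groups, but no classification of subgroups. Theorem \ref{B} requires in addition a compactness argument, based on volume comparison.

We do not treat non-invariant solutions with $c<1-\epsilon$, and we do not decide whether \eqref{PRP} is solvable for every positive definite $T$. These questions are stated in Section \ref{exa-sec}.

\section{Preliminaries}\label{preli}

Lie groups $G$ are connected and homogeneous spaces are almost effective. Given a metric $g$, we use it to identify vectors with $1$-forms and symmetric $2$-tensors with symmetric operators. The Ricci operator is $\Ric$, the scalar curvature is $\Sc$, and $A^\circ$ is the traceless part of $A$.

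\subsection{Variation formulas}
Set $\delta:=-\operatorname{div}$, $\delta^*\xi:=\unm\mathcal{L}_\xi g$ and $\beta h=\beta_gh:=\delta h+\unm d\tr h$. The following formulas are standard (see \cite[Chapter 1]{Bss}), where $\Delta_L$ is the Lichnerowicz Laplacian and $\Delta\geq0$:
\begin{equation}\label{var}
d\Rc|_gh=\unm\Delta_Lh-\delta^*\beta h,\qquad
\beta\delta^*\xi=\unm(\nabla^*\nabla\xi-\Ric\xi),\qquad
\tr\Delta_Lh=\Delta\tr h.
\end{equation}

A nondegenerate $T\in\sca^2(M)$ has a Levi-Civita connection $\nabla^T$, which is related to $\nabla=\nabla^g$ by
\begin{equation}\label{koszul}
2T\big((\nabla^T-\nabla)(X,Y),Z\big)=(\nabla_XT)(Y,Z)+(\nabla_YT)(X,Z)-(\nabla_ZT)(X,Y).
\end{equation}
The tension field of the identity map $(M,g)\to(M,T)$ is $\tau(g,T):=\tr_g(\nabla^T-\nabla^g)$. Taking the trace in \eqref{koszul} gives
\begin{equation}\label{tension}
T(\tau(g,T),\cdot)=-\beta_gT.
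\end{equation}
By the contracted Bianchi identity, $\tau(g,T)=0$ whenever $\Rc(g)=cT$ with $c\neq0$.

\subsection{Dominant metrics}\label{dom-sec}
Let $A$ be a symmetric operator on a tangent space of $(M,g)$, with orthonormal eigenvectors $E_i$ and eigenvalues $a_i$. We define
$$
\rca(A):=\sum_{i<j}\Sec(E_i,E_j)(a_i-a_j)^2,\qquad
b_T(A):=\sum_i(\nabla^T-\nabla)(AE_i,E_i),
$$
and we write $b:=b_{\Rc(g)}$ when $\Rc(g)$ is nondegenerate. The function $\rca$ is the quadratic form that appears in the Weitzenb\"ock formulas
\begin{equation}\label{weitz}
\int\la\Delta_Lh,h\ra=\int|\nabla h|^2+2\rca(h),\qquad
\int\sum\nabla_ih_{jl}\,\nabla_jh_{il}=\int|\delta h|^2-\rca(h).
\end{equation}

\begin{definition}\label{dom}
A metric $g$ is {\it dominant} if $\Rc(g)>0$ and $|b(A)|^2\leq\rca(A)$ for every symmetric operator $A$ at every point. It is {\it strictly dominant} if, in addition, equality holds only for $A\in\RR I$.
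\end{definition}

\begin{remark}\label{open}
Since $b(I)=\tau(g,\Rc(g))=0$, both sides of the inequality depend only on $A^\circ$. A metric with $\Rc(g)>0$ is therefore strictly dominant if and only if $\rca(A)-|b(A)|^2\geq\epsilon_0|A^\circ|^2$ for some $\epsilon_0>0$. This condition is open in the $C^3$ topology.
\end{remark}

\section{Uniqueness}\label{uniq-sec}

Let $g$ and $g'$ be two metrics. Define the positive $g$-symmetric operator $q$ by $g=g'(q\cdot,\cdot)$. If $E_i$ are $g$-orthonormal eigenvectors of $q$ with eigenvalues $q_i$, then the vectors $e_i:=\sqrt{q_i}E_i$ are $g'$-orthonormal. We set
$$
D:=\nabla^g-\nabla^{g'},\qquad
\|D\|^2:=\sum_{i,j}|D(e_i,e_j)|^2=\sum_{i,j}q_iq_j|D(E_i,E_j)|^2.
$$
Here and below, $|\cdot|$, $\la\cdot,\cdot\ra$, $\rca$ and $b_T$ refer to $g$.

\begin{lemma}\label{bochner}
If $T':=\Rc(g')$ is nondegenerate, then
$$
\int_M\Big(\|D\|^2+\rca(q)-|b_{T'}(q)|^2+\la T'-\Rc(g),q^2\ra\Big)\,dv_{g'}=0.
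$$
\end{lemma}

\begin{proof}
The identity map $(M,g')\to(M,g)$ has second fundamental form $D$. Since $\tau(g',T')=0$, its tension field is
$$
\tau(g',g)=\tr_{g'}(\nabla^g-\nabla^{T'})=-b_{T'}(q).
$$
Let $R$ be the curvature tensor of $g$. The integrated Bochner formula of Eells and Sampson \cite{ES}, which holds for any smooth map, reads
$$
\int_M\Big(\|D\|^2+\sum_iq_iT'(e_i,e_i)-\sum_{i,j}R(e_i,e_j,e_j,e_i)\Big)dv_{g'}=\int_M|\tau(g',g)|^2dv_{g'}.
$$
The first sum is $\la T',q^2\ra$ and the second is $\sum_{i\neq j}q_iq_j\Sec(E_i,E_j)$. It remains to note that
$$
\la\Rc(g),q^2\ra-\sum_{i\neq j}q_iq_j\Sec(E_i,E_j)=\sum_{i\neq j}(q_i^2-q_iq_j)\Sec(E_i,E_j)=\rca(q).\qedhere
$$
\end{proof}

\begin{theorem}\label{uniq}
Let $g$ be dominant and let $g'$ be any metric such that $\Rc(g')=c\Rc(g)$ with $c\geq1$. Then $c=1$ and $\nabla^{g'}=\nabla^g$. If $g$ is strictly dominant, then $g'\in\RR_+g$.
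\end{theorem}

\begin{proof}
We have $b_{T'}=b$, so the integrand in Lemma \ref{bochner} is the sum of the nonnegative terms $\|D\|^2$, $\rca(q)-|b(q)|^2$ and $(c-1)\la\Rc(g),q^2\ra$. All three vanish. Hence $c=1$, $D=0$ and $q$ is parallel. In the strict case, $q$ is also a multiple of $I$.
\end{proof}

\section{Standard metrics}\label{std-sec}

In this section, $G$ is compact and semisimple and $\la\cdot,\cdot\ra:=-\kil$, where $\kil$ is the Killing form of $\ggo$. Let $\ggo=\kg\oplus\pg$ be the orthogonal decomposition and identify $\pg$ with the tangent space of $M=G/K$ at the origin. We denote by $\sym(\pg)$ and $\sym(\ggo)$ the spaces of symmetric operators, with the inner product $\tr AA'$. For $X\in\pg$, the operator $\ad_\pg X:=[X,\cdot]_\pg$ on $\pg$ is skew-symmetric. If $\{Z_a\}$ is an orthonormal basis of $\kg$, then
$$
\chi:=-\sum_a(\ad Z_a|_\pg)^2\geq0
$$
is the Casimir operator of the isotropy representation.

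\subsection{Curvature}
It is well known (see \cite[Chapter 7]{Bss} and \cite{WngZll1}) that the standard metric satisfies
\begin{equation}\label{curv}
\Sec(X,Y)=\unc|[X,Y]_\pg|^2+|[X,Y]_\kg|^2,\qquad \Ric=\unc(I+2\chi),
\end{equation}
for orthonormal $X,Y\in\pg$, and that the covariant derivative of a $G$-invariant field of operators $P$ is $\nabla_XP=\unm[\ad_\pg X,P]$. We consider the linear map
$$
W:\pg\longrightarrow\sym(\pg),\qquad W(X):=[\ad_\pg X,\chi].
$$
It is $\kg$-equivariant, because $\chi$ commutes with $\ad\kg|_\pg$.

\begin{lemma}\label{Rb}
Let $\{X_l\}$ be an orthonormal basis of $\pg$. For all $A\in\sym(\pg)$ and $X\in\pg$,
\begin{align}
\rca(A)&=\tfrac18\sum_l|[\ad_\pg X_l,A]|^2+\unm\sum_a|[\ad Z_a|_\pg,A]|^2,\label{R-std}\\
\la(I+2\chi)b(A),X\ra&=-\la W(X),A\ra.\label{b-std}
\end{align}
\end{lemma}

\begin{proof}
In an orthonormal basis $\{E_i\}$ of eigenvectors of $A$,
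$$
\sum_l|[\ad_\pg X_l,A]|^2=\sum_{l,i,j}\la[X_l,E_i],E_j\ra^2(a_i-a_j)^2=2\sum_{i<j}|[E_i,E_j]_\pg|^2(a_i-a_j)^2.
$$
The same computation applies to the $Z_a$'s, so \eqref{R-std} follows from \eqref{curv}.

Next, $\nabla_X\Ric=\unc W(X)$, and $\la W(X)X,X\ra=0$ because $\ad_\pg X$ is skew-symmetric and kills $X$. The cyclic sum of $\nabla\Rc$ therefore vanishes, and \eqref{koszul} with $T=\Rc(\gB)$ becomes
$$
T\big((\nabla^T-\nabla)(Y,Y'),X\big)=-(\nabla_XT)(Y,Y')=-\unc\la W(X)Y,Y'\ra.
$$
Contracting with $A$ gives \eqref{b-std}.
\end{proof}

\subsection{An estimate for the Casimir operator}
In order to bound $W$, we pass from $\pg$ to $\ggo$. For an orthonormal basis $\{Y_\mu\}$ of $\ggo$, define
$$
\Theta:\sym(\ggo)\longrightarrow\sym(\ggo),\qquad \Theta(S):=-\sum_\mu\ad(SY_\mu)\ad Y_\mu.
$$
This operator is $\ggo$-equivariant, and it is self-adjoint since
$$
\la\Theta(S),S'\ra=\sum S_{\mu\nu}S'_{\rho\sigma}\la[Y_\mu,Y_\rho],[Y_\nu,Y_\sigma]\ra.
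$$
Let $\ggo=\bigoplus\ggo_s$ be the decomposition into simple ideals, and let $S_s\in\sym(\ggo_s)$ denote the diagonal blocks of $S$. Then $\Theta$ preserves each $\sym(\ggo_s)$, fixes the identity of $\ggo_s$ and vanishes on the off-diagonal blocks. Its eigenvalues on the traceless part of $\sym(\ggo_s)$ were computed by Meyberg \cite{Myb} (see also \cite[Appendix]{DrdGal}, where $2\Theta$ is called $\Omega$):
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l}
\ggo_s&\text{eigenvalues}\\ \hline
\sug(2)&-\frac12\\
\sug(m),\ m\geq4&\frac12,\ \frac1m,\ -\frac1m\\
\spg(m),\ m\geq2&\frac{m+2}{2m+2},\ \frac1{2m+2},\ -\frac1{m+1}\\
\sog(m),\ m\geq7&\frac{m-4}{2m-4},\ \frac2{m-2},\ -\frac1{m-2}\\
\sug(3),\ \ggo_2,\ \mathfrak f_4,\ \mathfrak e_6,\ \mathfrak e_7,\ \mathfrak e_8&\frac16+\frac1d,\ -\frac1d,\quad d=3,4,9,12,18,30
\end{array}
$$
We only need the first row, and the fact that all the other eigenvalues lie in $[-\frac13,\frac23]$.

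\begin{lemma}\label{key}
If $X\in\pg$ and $\chi X=tX$, then $|W(X)|^2\leq\frac t2(1+2t)|X|^2$.
\end{lemma}

\begin{proof}
Let $\Pi\in\sym(\ggo)$ be the projection onto $\kg$. The operator $\Theta(\Pi)=-\sum(\ad Z_a)^2$ preserves $\kg$ and $\pg$, and it equals $\chi$ on $\pg$. Set $S:=[\ad X,\Pi]\in\sym(\ggo)$. By equivariance, $\Theta(S)=[\ad X,\Theta(\Pi)]$, so the $\pg\times\pg$ block of $\Theta(S)$ is $W(X)$. On the other hand, $S$ interchanges $\kg$ and $\pg$, with $SZ=[X,Z]$ for $Z\in\kg$. Hence its $\pg\times\pg$ block is zero, and
\begin{equation}\label{WS}
|W(X)|\leq|\Theta(S)-\tfrac16S|,\qquad |S|^2=2\sum_a|[X,Z_a]|^2=2t|X|^2.
\end{equation}

Write $X=\sum X_s$ with $X_s\in\ggo_s$. Each block $S_s=[\ad X_s,\Pi_s]$ is traceless. The eigenvalues of $\Theta-\frac16$ on the off-diagonal blocks and on the traceless diagonal blocks have absolute value at most $\frac12$, except for the eigenvalue $-\frac23$ on the $\sug(2)$ blocks. Therefore,
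\begin{equation}\label{spread}
|\Theta(S)-\tfrac16S|^2\leq\unc|S|^2+\tfrac7{36}\sum_{\ggo_s\simeq\sug(2)}|S_s|^2.
\end{equation}

Suppose that $\ggo_s\simeq\sug(2)$. Choose an orthonormal basis $Y_1,Y_2,Y_3$ of $\ggo_s$ such that $\Pi_sY_i=p_iY_i$, where $p_i\geq0$, and write $X_s=\sum x_iY_i$. Since $[Y_1,Y_2]=\pm\frac1{\sqrt2}Y_3$ and cyclically, we have
$$
|S_s|^2=\sum_{\rm cyclic}x_1^2(p_2-p_3)^2,\qquad \Theta(\Pi)Y_1=\unm(p_2+p_3)Y_1\quad\text{(and cyclically)}.
$$
Now $\Theta(\Pi)$ preserves each ideal and $\Theta(\Pi)X=tX$. So if $x_1\neq0$, then $p_2+p_3=2t$, and hence $|p_2-p_3|\leq2t$. It follows that $|S_s|^2\leq4t^2|X_s|^2$. Together with \eqref{WS} and \eqref{spread}, this gives $|W(X)|^2\leq(\frac t2+\frac79t^2)|X|^2$, and the lemma follows.
\end{proof}

\subsection{Dominance}

\begin{theorem}\label{std-dom}
The standard metric $\gB$ is dominant. If $\kg$ is $\ggo$-indecomposable, then it is strictly dominant.
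\end{theorem}

\begin{proof}
We have $\Rc(\gB)>0$ by \eqref{curv}. Decompose $A=\sum_tA_t$ into eigenvectors of the Casimir operator $-\sum_a[\ad Z_a,[\ad Z_a,\cdot]]$ on $\sym(\pg)$, with eigenvalues $t\geq0$. The last term in \eqref{R-std} is then $\sum\frac t2|A_t|^2$.

By equivariance, $W$ maps the $t$-eigenspace $\pg_t$ of $\chi$ into the $t$-eigenspace in $\sym(\pg)$. For $X\in\pg_t$, formula \eqref{b-std} thus reads
$$
(1+2t)\la b(A),X\ra=-\la W(X),A_t\ra.
$$
By Lemma \ref{key}, the component of $b(A)$ in $\pg_t$ has squared norm at most $\frac{t}{2(1+2t)}|A_t|^2$. Summing over $t$, we obtain
$$
\rca(A)-|b(A)|^2\geq\tfrac18\sum_l|[\ad_\pg X_l,A]|^2+\sum_t\frac{t^2}{1+2t}|A_t|^2\geq0.
$$

If the left-hand side vanishes, then $A$ commutes with $\ad_\pg\pg$ and $\ad\kg|_\pg$. Suppose that $A\notin\RR I$; we argue as in \cite[Section 7.1]{LW}. There is a nontrivial orthogonal decomposition $\pg=\pg'\oplus\pg''$ invariant under all these operators. Then $[\pg',\pg'']_\pg\subset\pg'\cap\pg''=0$ and $\la[\pg',\pg''],\kg\ra=\la[\kg,\pg'],\pg''\ra=0$, so $[\pg',\pg'']=0$. Consequently,
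$$
\ggo':=\pg'+[\pg',\pg']=\pg'\oplus[\pg',\pg']_\kg
$$
is a nonzero proper ideal of $\ggo$. It is invariant under the projection onto $\kg$, and so is its orthogonal complement. Hence $\kg$ is $\ggo$-decomposable.
\end{proof}

\begin{corollary}\label{std-uniq}
Let $g$ be a metric on $M=G/K$ such that $\Rc(g)=c\Rc(\gB)$. Assume that $c\geq1$, or that $g$ is $G$-invariant. Then $c=1$ and $g$ has the same Levi-Civita connection as $\gB$. If $\kg$ is $\ggo$-indecomposable, then $g\in\RR_+\gB$.
\end{corollary}

\begin{proof}
By Theorems \ref{uniq} and \ref{std-dom}, it suffices to show that $c\geq1$ if $g$ is invariant. Let $\{E_i\}$ be a $\gB$-orthonormal basis of $\pg$ in which $g$ is diagonal, with entries $x_1\geq\dots\geq x_n$. The formula for the Ricci tensor in \cite[Corollary 7.38]{Bss} gives
$$
\big(\Rc(g)-\Rc(\gB)\big)(E_1,E_1)=\unc\sum_{i,j}\la[E_i,E_j],E_1\ra^2\,\frac{x_1^2-x_i^2-x_j^2+x_ix_j}{x_ix_j}\geq0.\qedhere
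$$
\end{proof}

\section{Ricci local invertibility}\label{RLI-sec}

\subsection{The kernel of the first variation}
Let $g$ be a metric such that $T:=\Rc(g)$ is nondegenerate. The derivative of $g'\mapsto\tau(g',T)$ at $g$ in the direction $h$ is $\beta h-b(h)$. By \eqref{tension}, $\beta_{g'}(\Rc(g')-T)=T(\tau(g',T),\cdot)$ for every $g'$. Differentiating at $g$, we get
\begin{equation}\label{lin-bianchi}
\beta(d\Rc|_gh)=\Ric\big(\beta h-b(h)\big).
\end{equation}

\begin{lemma}\label{kernel}
If $g$ is dominant, then every $h\in\Ker d\Rc|_g$ is parallel. If $g$ is strictly dominant, then $\Ker d\Rc|_g=\RR g$.
\end{lemma}

\begin{proof}
Set $u:=\tr h$ and $\xi:=\beta h$. By \eqref{lin-bianchi} and \eqref{var}, $\xi=b(h)$ and $\Delta_Lh=2\delta^*\xi$. The trace of the last equation is $\Delta u=-2\delta\xi$, so $\int|du|^2=-2\int\la\xi,du\ra$. Since $\delta h=\xi-\unm du$, this gives
$$
\int|\delta h|^2=\int|\xi|^2+\tfrac34|du|^2.
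$$
We now pair $\Delta_Lh=2\delta^*\xi$ with $h-\frac u2g$. As $\delta(h-\frac u2g)=\xi$, it follows from \eqref{weitz} that
$$
\int|\nabla h|^2=\int2|\xi|^2+\unm|du|^2-2\rca(h).
$$
Let $\Gamma_{ijl}:=\unm(\nabla_ih_{jl}+\nabla_jh_{il}-\nabla_lh_{ij})$. By \eqref{weitz} and the two identities above,
$$
\int|\Gamma|^2=\int\tfrac34|\nabla h|^2-\unm\big(|\delta h|^2-\rca(h)\big)=\int|b(h)|^2-\rca(h).
$$
Dominance forces $\Gamma=0$, so $\nabla h=0$, and also $\rca(h)=|b(h)|^2$. Both assertions follow.
\end{proof}

\subsection{Solving the equation}
The next result is an application of DeTurck's gauge-fixing method; compare \cite{Dtr,Dly} for the Einstein and Ricci-parallel cases.

\begin{proposition}\label{IFT}
Assume that the first Betti number of $M$ is zero. Let $g_0$ be a metric such that $\Rc(g_0)$ is nondegenerate, $\int\Sc(g_0)\neq0$ and $\Ker d\Rc|_{g_0}=\RR g_0$. Then $g_0$ is Ricci locally invertible in $\mca$.
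\end{proposition}

\begin{proof}
Set $T_0:=\Rc(g_0)$. Near $(g_0,1,T_0)$, the formula
\begin{equation}\label{E}
E(g,c,T):=\Rc(g)-cT+\unm\mathcal{L}_{\tau(g,T)}g
\end{equation}
defines a smooth map $C^{k,\alpha}\times\RR\times C^{k,\alpha}\to C^{k-2,\alpha}$. In local coordinates,
\begin{equation}\label{E-coord}
E(g,c,T)=-\unm g^{ab}\partial_a\partial_bg+F(g,\partial g,T,\partial T,\partial^2T)-cT
\end{equation}
for a smooth function $F$. In particular, if $E=0$ and $T$ is smooth, then $g$ is smooth.

Every solution of \eqref{PRP} has $\tau=0$, so it is a zero of $E$. Conversely, \eqref{var} and \eqref{tension} give
$$
\beta_gE(g,c,T)=\unm\nabla^*\nabla\tau+\big(cT-\unm\Rc(g)\big)(\tau,\cdot),\qquad \tau=\tau(g,T).
$$
At $(g_0,1,T_0)$, the operator applied to $\tau$ is half the Hodge Laplacian $\Delta_H=\nabla^*\nabla+\Ric$ on $1$-forms. By hypothesis, it is an isomorphism $C^{2,\alpha}\to C^{0,\alpha}$, and it remains so for nearby $(g,c,T)$. Thus $E=0$ is locally equivalent to \eqref{PRP}.

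The derivative of $E$ with respect to $g$ at $(g_0,1,T_0)$ is
\begin{equation}\label{L}
L_{g_0}h:=d\Rc|_{g_0}h+\delta^*\big(\beta h-b(h)\big)=\unm\Delta_Lh-\delta^*b(h),
\end{equation}
an elliptic operator of index zero. By \eqref{var} and \eqref{lin-bianchi},
\begin{equation}\label{betaL}
\beta L_{g_0}h=\unm\Delta_H\big(\beta h-b(h)\big).
\end{equation}
We claim that the index zero operator $(h,s)\mapsto(L_{g_0}h-sT_0,\int\tr h)$ is injective. If $(h,s)$ is in its kernel, then $h$ is smooth, and $\beta h=b(h)$ by \eqref{betaL}, since $\beta T_0=0$. So $d\Rc|_{g_0}h=sT_0$. The trace of the left-hand side has integral zero by \eqref{var}, which implies that $s=0$. Hence $h\in\RR g_0$, and so $h=0$. The implicit function theorem, applied to $(E,\vol)$, completes the proof.
\end{proof}

\begin{corollary}\label{dom-RLI}
Every strictly dominant metric is Ricci locally invertible in $\mca$.
\end{corollary}

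\begin{proof}
Since $\Rc>0$, the first Betti number vanishes and $\Sc>0$. Now apply Lemma \ref{kernel} and Proposition \ref{IFT}.
\end{proof}

\subsection{Generic invariant metrics}
We now apply the rationality argument of \cite[Section 4]{LW} to each isotypic component of $\sca^2(M)$.

\begin{theorem}\label{generic}
Let $M=G/K$ with $G$ compact.
\begin{enumerate}[{\rm (i)}]
\item If the semisimple part of $G$ is transitive on $M$, then for all $g$ in an open and dense subset of $\mca^G$, the tensor $\Rc(g)$ is nondegenerate and every element of $\Ker d\Rc|_g\subset\sca^2(M)$ is $G$-invariant.
\item If $\kg$ is $\ggo$-indecomposable, then every $g$ in an open and dense subset of $\mca^G$ is Ricci locally invertible in $\mca$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\gB$ be the standard metric defined by the semisimple part of $G$. Its inverse is $\sum Y_\mu\otimes Y_\mu$, where the $Y_\mu$ are the vector fields on $M$ given by an orthonormal basis of $[\ggo,\ggo]$. Hence $\gB\in\mca^G$. Since $\Rc(\gB)>0$, the first Betti number of $M$ is zero. Moreover, $\det\Rc(g)$ is a nonzero rational function on $\mca^G$, so the subset $\mathcal N\subset\mca^G$ where it does not vanish is open and dense.

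For $g\in\mathcal N$, consider the operator $L_g$ in \eqref{L}. It follows from \eqref{lin-bianchi} and \eqref{betaL} that $\Ker L_g=\Ker d\Rc|_g$. The operator $L_g$ commutes with $G$, so it preserves each isotypic component $\sca_\pi\subset\sca^2(M)$. These components do not depend on $g$ and are finite-dimensional by Frobenius reciprocity. The coefficients of $L_g$, written in terms of a fixed invariant connection, are rational functions of $g$. So is, therefore,
$$
P_\pi(g):=\det\big(L_g|_{\sca_\pi}\big).
$$

By Theorem \ref{std-dom} and Lemma \ref{kernel}, $\Ker L_{\gB}$ consists of parallel tensors. On a closed manifold, parallel tensors are invariant under every connected group of isometries (see \cite[Chapter VI, Section 4]{KN}). Thus $P_\pi(\gB)\neq0$ for every nontrivial $\pi$, and the zero set of $P_\pi$ is closed and nowhere dense in $\mathcal N$.

It remains to see that these zero sets form a locally finite family. Given $g_1\in\mathcal N$, the kernel of $L_{g_1}$ is contained in the sum of finitely many $\sca_\pi$. By ellipticity, an estimate $\|h\|_{H^2}\leq C\|L_{g_1}h\|_{L^2}$ holds on the sum of all the other components. This estimate persists, with constant $2C$, for $g$ near $g_1$.

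(ii) The group $G$ is not abelian, since $n\geq2$. If the nonzero ideal $\kg+[\ggo,\ggo]$ were proper, then it would have a central complement and $\kg$ would be $\ggo$-decomposable. So part (i) applies. By the main results of \cite{LW}, there is an open and dense subset of $\mca^G$ on which $\Sc(g)\neq0$ and the only invariant tensors in $\Ker d\Rc|_g$ are the multiples of $g$. Proposition \ref{IFT} applies on the intersection of the two subsets.
\end{proof}

\section{Global invertibility}\label{global-sec}

To pass from local to global uniqueness, we must control metrics about which nothing is known except their Ricci tensors. Besides the Bishop--Gromov inequality, we use the following two results, where $\omega_n$ is the volume of the Euclidean unit ball.

\begin{enumerate}[{\small $\bullet$}]
\item {\it Segment inequality} \cite[Theorem 2.11]{ChgCld}. For a closed Riemannian manifold $(M,g)$, there is a constant $C$ such that
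$$
\int_{M\times M}\Big(\int_{\gamma_{xy}}f\Big)\,dx\,dy\leq C\int_Mf
$$
for every Borel function $f\geq0$. Here $\gamma_{xy}$ is the minimizing geodesic from $x$ to $y$, which is unique for almost every pair.

\item {\it Harmonic radius estimate} \cite[Section 3]{And}. There is $\epsilon(n)>0$ with the following property. Suppose that a closed Riemannian $n$-manifold has $|\Rc|\leq\Lambda$, and that all its balls of radius $s\leq r$ have volume at least $(1-\epsilon(n))\omega_ns^n$. Then every ball of radius $\rho=\rho(n,\alpha,\Lambda,r)>0$ has harmonic coordinates in which the metric is uniformly equivalent to the Euclidean one and uniformly bounded in $C^{1,\alpha}$.
\end{enumerate}

\begin{theorem}\label{compact}
Let $g$ be strictly dominant and let $g_j$ be metrics on $M$ such that $\Rc(g_j)\to\Rc(g)$ in $C^{k,\alpha}$. Then there are constants $s_j>0$ such that $s_jg_j\to g$ in $C^{k,\alpha}$.
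\end{theorem}

\begin{proof}
We may assume that $T_j:=\Rc(g_j)>0$. Let $q_j$ and $D_j$ be the tensors associated with $g'=g_j$ in Section \ref{uniq-sec}, and set $e_j:=\tr q_j$. The symbols $dv_j$, $\vol_j$, $d_j$ and $B_j$ denote the volume element, volume, distance and open balls of $g_j$; without the subscript, they refer to $g$. Constants $C$ are independent of $j$.

We have $b_{T_j}\to b$ uniformly and $|q_j|\leq e_j$. So Lemma \ref{bochner} and Remark \ref{open} give
\begin{equation}\label{small}
\int_M\big(\|D_j\|^2+|q_j^\circ|^2\big)dv_j\leq\eta_jm_j,\qquad m_j:=\int_Me_j^2\,dv_j,\qquad \eta_j\to0.
\end{equation}

\smallskip\noindent
{\it Step 1. After rescaling, $g_j$ is close to $g$ along most $g$-geodesics.}
On the set $N_j:=\{|q_j^\circ|\leq e_j/2n\}$, the eigenvalues of $q_j$ lie in $[e_j/2n,3e_j/2n]$. There, $dv_j=(\det q_j)^{-1/2}dv$ is comparable to $e_j^{-n/2}dv$. Viewed as a contravariant tensor, $q_j$ is the inverse of $g_j$, which is $\nabla^{g_j}$-parallel. Hence $|\nabla q_j|\leq2e_j|D_j|\leq4n\|D_j\|$ on $N_j$, and \eqref{small} yields
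\begin{equation}\label{small2}
\int_{N_j}e_j^{-n/2}\big(|\nabla q_j|^2+|q_j^\circ|^2\big)dv\leq C\eta_jm_j.
\end{equation}

Fix a smooth function $\zeta:\RR\to[0,1]$ equal to $1$ on $[0,(4n)^{-2}]$ and to $0$ on $[(2n)^{-2},\infty)$, and set
$$
\psi_j:=\zeta\big(|q_j^\circ|^2/e_j^2\big)\,e_j^{1-n/4}.
$$
This function is supported in $N_j$ and satisfies $|\nabla\psi_j|\leq Ce_j^{-n/4}|\nabla q_j|$. By \eqref{small2} and \eqref{small},
\begin{gather*}
\int_M|\nabla\psi_j|^2dv\leq C\eta_jm_j,\\
C\int_M\psi_j^2\,dv\geq\int_{\{|q_j^\circ|\leq e_j/4n\}}e_j^2\,dv_j\geq(1-16n^2\eta_j)m_j.
\end{gather*}
Let $a_j$ be the mean value of $\psi_j$ on $(M,g)$. The Poincar\'e inequality of the fixed metric $g$ shows that $a_j^2\geq m_j/C$ for large $j$, and that $\psi_j/a_j\to1$ in $H^1(M,g)$. On the set $\Omega_j:=\{\psi_j>a_j/2\}\subset N_j$ we have $e_j^{2-n/2}\geq\psi_j^2\geq m_j/C$. Using \eqref{small2} again, we conclude that
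$$
f_j:=\Big|\frac{\psi_j}{a_j}-1\Big|+\frac{|\nabla\psi_j|}{a_j}+\mathbf{1}_{\Omega_j}\frac{|\nabla q_j|+|q_j^\circ|}{e_j}\longrightarrow0\qquad\text{in }L^2(M,g).
$$
Note that $f_j$ does not change if $g_j$ is rescaled.

By the segment inequality for $g$ and Chebyshev's inequality, there are numbers $\sigma_j\to0$ and sets $Z_j\subset M$ with $\vol(M\setminus Z_j)\leq\sigma_j$ such that the following holds. If $x\in Z_j$, then $f_j(x)\leq\sigma_j$, and $\int_{\gamma_{xy}}f_j\leq\sigma_j$ for all $y$ outside a set of $g$-volume at most $\sigma_j$. Let us call these geodesics $\gamma_{xy}$ {\it good}.

Along a good geodesic, $|\psi_j/a_j-1|\leq2\sigma_j$, so for large $j$ the geodesic stays in $\Omega_j$. The derivatives of $\log e_j$ and $q_j^\circ/e_j$ are bounded by $Cf_j$ on $\Omega_j$. Therefore,
$$
|\log e_j-\log e_j(x)|+|q_j^\circ|/e_j\leq C\sigma_j\qquad\text{along }\gamma_{xy}.
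$$
Any two points of $Z_j$ are joined by good geodesics to a common point $y$. We rescale $g_j$ so that $e_j=n$ at one point of $Z_j$, and obtain
\begin{equation}\label{good}
|q_j-I|\leq C\sigma_j\qquad\text{on $Z_j$ and along all good geodesics.}
\end{equation}
In particular, $d_j(x,y)\leq(1+C\sigma_j)d(x,y)$ if $\gamma_{xy}$ is good, and $dv_j\geq(1-C\sigma_j)dv$ on $Z_j$. Choose $C_0$ such that $\vol B(x,r)\geq(1-C_0r^2)\omega_nr^n$ for all $x$ and $r$. Then, for each fixed $r>0$ and uniformly in $x\in Z_j$,
\begin{equation}\label{vol1}
\vol_j\big(B_j(x,r)\cap Z_j\big)\geq(1-C_0r^2)\omega_nr^n-o(1).
\end{equation}

\smallskip\noindent
{\it Step 2. All small $g_j$-balls have almost Euclidean volume.}
We first show that
\begin{equation}\label{dense}
\sup_{p\in M}d_j(p,Z_j)\longrightarrow0.
\end{equation}
Otherwise, since $M$ is connected, for every sufficiently small $\rho>0$ there are, along a subsequence, points $p_j$ with $d_j(p_j,Z_j)=\rho$. Take $x_j\in Z_j$ with $d_j(p_j,x_j)<2\rho$. Since $B_j(p_j,\rho)\subset B_j(x_j,3\rho)\setminus Z_j$, Bishop's inequality and \eqref{vol1} give
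$$
\vol_jB_j(p_j,\rho)\leq9C_0\rho^2\,\omega_n(3\rho)^n+o(1).
$$
Since $B_j(x_j,\rho)\subset B_j(p_j,3\rho)$, the Bishop--Gromov inequality and \eqref{vol1} give
$$
\vol_jB_j(p_j,\rho)\geq3^{-n}(1-C_0\rho^2)\omega_n\rho^n-o(1).
$$
These bounds are incompatible for small $\rho$, which proves \eqref{dense}. By \eqref{vol1}, \eqref{dense} and the Bishop--Gromov inequality, for every $r>0$,
\begin{equation}\label{vol2}
\liminf_{j\to\infty}\ \inf_{p\in M,\ 0<s\leq r}\ \frac{\vol_jB_j(p,s)}{\omega_ns^n}\geq1-C_0r^2.
\end{equation}

\smallskip\noindent
{\it Step 3. The functions $e_j$ are uniformly bounded.}
Suppose that, along a subsequence, $\Lambda_j:=\max e_j=e_j(p_j)\to\infty$ and $p_j$ converges in $M$. The metrics $\hat g_j:=\Lambda_jg_j$ satisfy $g\leq\hat g_j$, so $0<\Rc(\hat g_j)=T_j\leq C\hat g_j$. By \eqref{vol2} and the harmonic radius estimate, there are $\hat g_j$-harmonic coordinates of uniform size centered at $p_j$, in which $\hat g_j$ is bounded in $C^{1,\alpha}$.

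Let $u_j$ be the identity map of $M$, written in these coordinates on the domain. It is $1$-Lipschitz from $\hat g_j$ to $g$, so it sends a coordinate ball of fixed radius into a fixed chart of $M$. There, the equation $\tau(\hat g_j,T_j)=0$ reads
\begin{equation}\label{hm}
\hat g_j^{ab}\Big(\partial_a\partial_bu_j^i+\Gamma(T_j)^i_{lm}(u_j)\,\partial_au_j^l\,\partial_bu_j^m\Big)=0.
\end{equation}
The first derivatives of $u_j$ are bounded, so interior $W^{2,p}$ and Schauder estimates bound $u_j$ in $C^{2,\alpha}$. A subsequence of $(\hat g_j,u_j)$ thus converges in $C^1\times C^2$, near the origin, to a pair $(\hat g,u)$. The limit satisfies \eqref{hm} with $\Rc(g)$ in place of $T_j$. It also satisfies, weakly, the equation $\Rc(\hat g)=u^*\Rc(g)$, which is elliptic in harmonic coordinates. By elliptic regularity, $\hat g$ and $u$ are smooth.

Now $\tr_{\hat g}u^*g=1$ at the origin and $\Rc(g)>0$, so $\hat g$ has positive scalar curvature at the origin. But \eqref{vol2}, with $r$ arbitrarily small, and Bishop's inequality show that the small $\hat g$-balls centered at the origin have exactly Euclidean volume. This forces the scalar curvature to vanish there, a contradiction.

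\smallskip\noindent
{\it Step 4. Convergence.}
By Step 3, $g\leq Cg_j$ and $0<\Rc(g_j)\leq Cg_j$. The estimates in that step therefore apply to $g_j$ itself, around every point. That is, in $g_j$-harmonic charts of uniform size, $g_j$ is bounded in $C^{1,\alpha}$ and the identity map $u_j$ is bounded in $C^{2,\alpha}$. In particular, the functions $|q_j-I|^2=\tr(q_j-I)^2$ are uniformly Lipschitz with respect to $g_j$. By \eqref{good} and \eqref{dense}, $q_j\to I$ uniformly, so $g_j\to g$ in $C^0$.

The maps $u_j$ are now uniformly bi-Lipschitz, so their inverses are also bounded in $C^{2,\alpha}$. Hence $g_j$ is bounded in $C^{1,\alpha}$ in a fixed atlas of $M$. We have $E(g_j,1,T_j)=0$, with $E$ as in \eqref{E}. By \eqref{E-coord} and the Schauder estimates, $g_j$ is bounded in $C^{k,\alpha}$, and so $g_j\to g$ in $C^{k-1,\alpha}$. Subtracting the equation $E(g,1,\Rc(g))=0$, we find that $g_j^{ab}\partial_a\partial_b(g_j-g)\to0$ in $C^{k-2,\alpha}$. One more Schauder estimate gives $g_j\to g$ in $C^{k,\alpha}$.
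\end{proof}

\begin{theorem}\label{global}
Let $g_0$ be strictly dominant. There exist $\epsilon>0$ and a neighborhood $V$ of $\Rc(g_0)$ in $\sca^2(M)$ such that, for each $T\in V$, there is exactly one pair $(g(T),c(T))\in\mca\times[1-\epsilon,\infty)$ that solves \eqref{PRP} and has $\vol(g(T))=\vol(g_0)$. This pair depends smoothly on $T$, and
$$
\Rc(\mca)\cap V=\{T\in V:c(T)=1\}
$$
is a smooth hypersurface of $V$.
\end{theorem}

\begin{proof}
By Corollary \ref{dom-RLI}, there are $U$, $V$ and $(g(T),c(T))$ as in Definition \ref{RLI}. By Theorem \ref{compact}, we can choose $\epsilon>0$ and shrink $V$ so that, for $T\in V$, every solution of \eqref{PRP} with $|c-1|\leq\epsilon$ and $\vol(g)=\vol(g_0)$ belongs to $U$. Such a solution is therefore $(g(T),c(T))$.

We shrink $V$ again so that $|c(T)-1|<\epsilon$ and $g(T)$ is strictly dominant for all $T\in V$ (see Remark \ref{open}). A solution with $c>1+\epsilon$ would satisfy $\Rc(g)=\frac c{c(T)}\Rc(g(T))$ with $\frac c{c(T)}>1$, contrary to Theorem \ref{uniq}.

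Finally, uniqueness gives $c(sT)=c(T)/s$ for $s$ near $1$, so $c$ is a submersion.
\end{proof}

Theorem \ref{B} follows from Theorems \ref{std-dom}, \ref{compact} and \ref{global}.

\section{Examples and questions}\label{exa-sec}

\begin{example}
Theorem \ref{B} applies to $G/K$ for every proper closed subgroup $K$ of a compact simple Lie group $G$. This includes the $12$-dimensional space $\SU(4)/\SU(2)$ of Wang and Ziller \cite{WngZll2}, which has no invariant Einstein metric.
\end{example}

\begin{example}
Dominance is a pointwise condition. So Theorem \ref{B} also holds on any closed manifold locally isometric to one of the standard spaces in its statement, such as a quotient $\Gamma\backslash G/K$ by a finite group acting freely. By Remark \ref{open}, it holds as well with $\gB$ replaced by any sufficiently $C^3$-close metric, which need not have any symmetry.
\end{example}

\begin{example}
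Theorem \ref{C} cannot be extended to all invariant metrics, not even to those of positive Ricci curvature. On $\SU(3)/T^2$, the invariant K\"ahler metrics for a fixed invariant complex structure form a two-parameter family with a single Ricci tensor. None of them, including the K\"ahler--Einstein metric, is Ricci locally invertible.
\end{example}

The following questions are left open.

\begin{enumerate}[(Q1)]
\item Can $c\Rc(\gB)$ be the Ricci tensor of a metric for some $0<c<1$? By Corollary \ref{std-uniq}, such a metric cannot be $G$-invariant, and in the situation of Theorem \ref{B}, $c$ cannot be close to $1$. We do not know the answer even for the round $3$-sphere.

\item Does Theorem \ref{A} hold for every normal metric of positive Ricci curvature? For $G$ simple, all normal metrics are multiples of $\gB$. In general, the proof of Lemma \ref{key} uses that the inner product on $\ggo$ is a multiple of the Killing form.

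\item On a manifold admitting positive Ricci curvature, is \eqref{PRP} solvable for every positive definite $T$?
\end{enumerate}

\begin{thebibliography}{WZ2}

\bibitem[A]{And} M. T. Anderson, Convergence and rigidity of manifolds under Ricci curvature bounds, {\it Invent. Math.} {\bf 102} (1990), 429--445.

\bibitem[B]{Bss} A. Besse, {\it Einstein manifolds}, Springer, 1987.

\bibitem[BP]{BttPlm} T. Buttsworth, A. Pulemotov, The prescribed Ricci curvature problem for homogeneous metrics, arXiv:1911.08214.

\bibitem[CC]{ChgCld} J. Cheeger, T. H. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products, {\it Ann. of Math.} {\bf 144} (1996), 189--237.

\bibitem[Dn]{Dln} Ph. Delano\"e, Local solvability of elliptic, and curvature, equations on compact manifolds, {\it J. Reine Angew. Math.} {\bf 558} (2003), 23--45.

\bibitem[Dy]{Dly} E. Delay, Inversion d'op\'erateurs de courbure au voisinage d'une m\'etrique Ricci parall\`ele, arXiv:1404.1865.

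\bibitem[DG]{DrdGal} A. Derdzinski, \'S. R. Gal, Curvature spectra of simple Lie groups, arXiv:1304.2801.

\bibitem[D]{Dtr} D. DeTurck, Prescribing positive Ricci curvature on compact manifolds, {\it Rend. Sem. Mat. Univ. Politec. Torino} {\bf 43} (1985), 357--369.

\bibitem[DK]{DtrKso} D. DeTurck, N. Koiso, Uniqueness and non-existence of metrics with prescribed Ricci curvature, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 1} (1984), 351--359.

\bibitem[ES]{ES} J. Eells, J. H. Sampson, Harmonic mappings of Riemannian manifolds, {\it Amer. J. Math.} {\bf 86} (1964), 109--160.

\bibitem[H]{Hml} R. Hamilton, The Ricci curvature equation, in {\it Seminar on nonlinear partial differential equations}, MSRI Publ. {\bf 2}, Springer, 1984, 47--72.

\bibitem[KN]{KN} S. Kobayashi, K. Nomizu, {\it Foundations of differential geometry, I}, Interscience, 1963.

\bibitem[LW]{LW} J. Lauret, C. E. Will, Prescribing Ricci curvature on homogeneous spaces, arXiv:2010.03643.

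\bibitem[M]{Myb} K. Meyberg, Spurformeln in einfachen Lie-Algebren, {\it Abh. Math. Sem. Univ. Hamburg} {\bf 54} (1984), 177--189.

\bibitem[P]{Plm} A. Pulemotov, Metrics with prescribed Ricci curvature on homogeneous spaces, arXiv:1504.01498.

\bibitem[S]{Stp} S. Stepanov, On DeTurck uniqueness theorems for Ricci tensor, arXiv:1511.04566.

\bibitem[WZ1]{WngZll1} M. Wang, W. Ziller, On normal homogeneous Einstein manifolds, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 18} (1985), 563--633.

\bibitem[WZ2]{WngZll2} M. Wang, W. Ziller, Existence and non-existence of homogeneous Einstein metrics, {\it Invent. Math.} {\bf 84} (1986), 177--194.

\end{thebibliography}

\end{document}
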